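\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\RCAs}{\mathsf{RCA}_0^*}
\newcommand{\WKLs}{\mathsf{WKL}_0^*}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\TT}{\mathsf{TT}^1}
\newcommand{\len}{\mathrm{len}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\renewcommand{\exp}{\mathrm{exp}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{rmk}{Remark}

\title[Definability over $\bd\Sigma^0_n$-models]{A short proof of the definability theorem for $\bd\Sigma^0_n$-models}
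\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $(M,A,B)$ satisfies $\Sigma^0_{n+1}$-bounding and $\exp$, and that $\Sigma^0_{n+1}(A)$-induction fails. Chong and Wong proved that if $B$ is arithmetically definable in $(M,A)$, then $B$ is $\Delta^0_{n+1}(A)$. We give a direct proof, by one induction on formulas and three applications of bounding. It needs no countability, forcing, weak K\"onig's lemma or isomorphism theorem. We also derive the applications to (i) Ramsey's Theorem for Pairs, cohesive sets and the Tree Theorem, and (ii) sets of minimal degree.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of recursion theory is that a problem with a simple definition has a solution whose definition is not much more complicated. Over the standard model, a recursive two-coloring of pairs has an infinite $\Pi^0_2$ homogeneous set (Jockusch~\cite{Jockusch}), a recursive array has a low$_2$ cohesive set (Jockusch and Stephan~\cite{JS}), and there is a minimal degree below $\emptyset''$ (Spector~\cite{Spector}).

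Chong and Wong~\cite{CW} discovered a general obstruction to such results in models where bounding holds and the corresponding induction scheme fails. Their main theorem \cite[Theorem~4.2]{CW} is the following.
\begin{quote}
Let $n\in\omega$ and $(M,A,B)\models\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma^0_{n+1}(A)$. If $B$ is arithmetically definable in $(M,A)$, then $B$ is $\Delta^0_{n+1}(A)$.
\end{quote}
For $n=1$ they deduce that Ramsey's Theorem for Pairs ($\RT$), the Cohesive Set Principle ($\COH$) and the Tree Theorem ($\TT$) have instances with no definable solution in the model, and that definable sets of minimal degree in the model are low relative to~$A$.

Their proof, the only one we know of, passes to a countable model and expands it to two models of $\WKLs$. One contains $B$ and comes from the theorem of Simpson and Smith~\cite{SS}. The other is built by forcing so as to omit the unwanted definable sets \cite[Theorem~4.1]{CW}. The two are then identified by the isomorphism theorem of Fiori-Carones, Ko\l odziejczyk, Wong and Yokoyama \cite[Theorem~2.1]{FKWY}. That theorem is in turn a back-and-forth construction, which uses an exponentially closed cut and a truth definition for formulas of nonstandard length.

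We replace all of this by two short steps inside the given model. Take $n=0$, and let $I$ be a proper $\Sigma^0_1(A)$-cut with a recursive cofinal map into~$M$.
\begin{enumerate}
\item Membership of $x$ in a given definable set depends only on an $I$-indexed sequence of numbers, computed from $x$ and $A$, which all lie below a bound independent of~$x$. We call this a fingerprint.
\item Apply this to the set of initial segments of $B$. Each initial segment is the only string of its length with its fingerprint. Since fingerprints are bounded, a single number records those of cofinally many initial segments, and $B$ is computed from this number and $A$ by a search.
\end{enumerate}

The ingredients have precedents. The quantifier step in (1) follows the Fra\"\i ss\'e--Hintikka construction of types of bounded rank. Its use of bounding is a reduced form of the first-order step in the proof of \cite[Theorem~2.1]{FKWY}, which descends from the automorphism arguments of Kossak~\cite{Kossak} and Kaye~\cite{Kaye}. Step (2) combines the coding lemma of Chong and Mourad~\cite{CM} with the usual proof that an isolated path of a recursive binary tree is recursive. Chong and Wong also use that lemma in their direct treatment of $\Sigma^0_3$-sets \cite[Theorem~3.1]{CW}. What is new here is the formulation of (1), one standard formula at a time, and the observation that it yields the whole theorem through~(2).

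Section~\ref{s:prelim} collects the preliminaries and includes a proof of the coding lemma. Section~\ref{s:main} proves the theorem (Theorem~\ref{main}). Section~\ref{s:app} derives the applications, and Section~\ref{s:concl} contains a remark on their statement and a question.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and standard facts}

Definitions may always use number parameters. We write $\Delta^0_n(A)$ also for the family of subsets of $M$ that are $\Delta^0_n$-definable in $(M,A)$. The bounding schemes $\bd\Sigma^0_n$ include $P^-$ and $\Delta^0_0$-induction, with the set parameters of the structure in question. The system $\RCAs$ consists of $P^-$, $\Delta^0_0$-induction, $\exp$ and $\Delta^0_1$-comprehension.

A set is \emph{$M$-finite} if it is the set of positions of the $1$s in the binary expansion of some element of $M$, and we identify it with that element. Tuples are coded by pairing and functions by their graphs. We write $2^s$ also for the set of binary strings of length $s$, and $B\res s$ for the characteristic function of $B$ restricted to $[0,s)$. A \emph{$\Sigma^0_1$-function} is a possibly partial function with $\Sigma^0_1$ graph.

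We use the following textbook facts; see \cite{HP}, \cite{SS} and \cite[\S1]{FKWY}. The first three hold in every model of $\RCAs$.
\begin{enumerate}
\item[(F1)] $\bd\Sigma^0_1$ holds, so the $\Sigma^0_1$ relations are closed under bounded quantification.
\item[(F2)] If $F$ is a $\Sigma^0_1$-function and $D$ is an $M$-finite subset of its domain, then $F\res D$ is $M$-finite. The map $D\mapsto F\res D$ is a $\Sigma^0_1$-function.
\item[(F3)] The $M$-finite subsets of a bounded set have codes below a common bound.
\item[(F4)] If $(M,A)\models\bd\Sigma^0_{n+1}+\exp$, then $\Delta^0_{n+1}(A)=\Delta^0_1(A^{(n)})$ and $(M,\Delta^0_{n+1}(A))\models\RCAs$. The $\Sigma^0_1$ relations of this model are exactly the $\Sigma^0_{n+1}(A)$ relations.
\end{enumerate}

\subsection{Cuts and coding}

A \emph{cut} is a nonempty initial segment of $M$ closed under successor. Both lemmas below are well known.

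\begin{lemma}\label{cut}
In a model of $\RCAs+\neg\ind\Sigma^0_1$ there are a cut $I$, a number $a$ above $I$, and a nondecreasing $\Sigma^0_1$-function $g\colon I\to M$ with unbounded range.
\end{lemma}

\begin{proof}
Let $\theta$ be $\Delta^0_0$, and suppose that $\exists y\,\theta(x,y)$ holds at $0$, is preserved by successor, and fails at $a$. Let $g(i)$ be the least $w$, if any, with $\forall x\le i\ \exists y<w\ \theta(x,y)$. Then $g$ is nondecreasing and its domain $I$ is a cut below $a$. If its range were bounded, $I$ would be $\Delta^0_0$-definable, contrary to $\Delta^0_0$-induction.
\end{proof}

\begin{lemma}\label{code}
Let $I,a,g$ be as in Lemma~\ref{cut}, in a model of $\RCAs$.
\begin{enumerate}
\item[(i)] Suppose that $\psi$ is $\Sigma^0_1$, $D$ is $M$-finite, and $\forall y\in D\ \exists i\in I\ \psi(y,i)$. Then $\forall y\in D\ \exists i\le j\ \psi(y,i)$ for some $j\in I$.
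\item[(ii)] (Chong and Mourad~\cite{CM}) Every $\Sigma^0_1$-function $F\colon I\times I\to M$ with bounded range extends to an $M$-finite function.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By $\bd\Sigma^0_1$ there is a $w$ such that each $y\in D$ has a witness $i$ with $g(i)<w$. Take $j$ with $g(j)\ge w$.

(ii) Let $b$ exceed all values of $F$, and let $D$ be the $M$-finite set of all $M$-finite functions $[0,a)^2\to[0,b)$. If none of them extends $F$, then by (i) there is a $j\in I$ such that each of them disagrees with $F$ somewhere on $[0,j]^2$. But $F\res[0,j]^2$, padded with zeros, belongs to $D$ by (F2).
\end{proof}

\subsection{Combinatorial principles}\label{comb}

This subsection is needed only for the applications. The three principles have the following instances and solutions.
\begin{enumerate}
\item[(i)] $\COH$: an instance is an array $(R_e)_{e\in M}$ of sets. A solution, or \emph{cohesive set}, is an unbounded $G$ such that for every $e$ one of $G\cap R_e$ and $G\setminus R_e$ is bounded.
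\item[(ii)] $\RT$: an instance is a two-coloring of pairs. A solution is an unbounded set whose pairs all have one color.
\item[(iii)] $\TT$: an instance is a coloring of the binary strings with boundedly many colors. A solution is a monochromatic set $G$ of strings order-isomorphic to the full binary tree. We use only that $G\ne\emptyset$ and that each member of $G$ has two incompatible extensions in~$G$.
\end{enumerate}

We also recall the Limit Lemma. Let $(M,A)\models\ind\Sigma^0_1$ and let $R(x,v)$ be $\Sigma^0_2(A)$. Then there is a total $\Delta^0_1(A)$ function $r$ such that, whenever $\exists v\,R(x,v)$, the value $r(x,s)$ is eventually constant in $s$ and $R(x,\lim_s r(x,s))$ holds. Indeed, write $R$ as $\exists y\,\forall z\,\theta$ with $\theta\in\Delta^0_0$. Let $r(x,s)$ be the first entry of the least $\tuple{v,y}\le s$ with $\forall z\le s\ \theta$, or $0$ if there is none. A least pair satisfying $\forall z\,\theta$ exists by $\ind\Sigma^0_1$, and all smaller pairs are refuted by a common stage by $\bd\Sigma^0_1$.

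\section{Definable sets over $\RCAs$}\label{s:main}

Fix $\M=(M,\X)\models\RCAs+\neg\ind\Sigma^0_1$, and fix $I,a,g$ as in Lemma~\ref{cut}.

\begin{definition}
A \emph{fingerprint} for $X\subseteq M^k$ is a function $f\colon M^k\times I\to M$, with $\Sigma^0_1$ graph over $\M$ and with bounded range, such that
\[
\bar x\in X\ \text{ and }\ \bar x'\notin X\quad\Longrightarrow\quad f(\bar x,i)\ne f(\bar x',i)\ \text{ for some }i\in I.
\]
\end{definition}

For $j\in I$, let $f[\bar x,j]$ be the code of the sequence $f(\bar x,0),\dots,f(\bar x,j)$. This is a $\Sigma^0_1$-function of $(\bar x,j)$ by (F2). Its range is bounded by (F3), because $j<a$ and $f$ is bounded. Lemma~\ref{code}(i) gives at once:
\begin{equation}\tag{$*$}\label{sep}
\parbox{.85\textwidth}{If $\bar x\in X$ and $D\subseteq M^k\setminus X$ is $M$-finite, then for all sufficiently large $j\in I$ we have $f[\bar x,j]\ne f[\bar x',j]$ for every $\bar x'\in D$.}
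\end{equation}

\begin{lemma}\label{finger}
Every set $X\subseteq M^k$ that is arithmetically definable over $\M$ has a fingerprint.
\end{lemma}

\begin{proof}
We use external induction on a prenex definition of $X$, writing $\forall$ as $\neg\exists\neg$. If the definition is quantifier-free, let $f(\bar x,i)$ be $1$ for $\bar x\in X$ and $0$ otherwise. A fingerprint for a set is also one for its complement. It remains to treat $X=\{\bar x:\exists y\ (\bar x,y)\in Y\}$, where $Y$ has a fingerprint $f$. For $j\in I$ put
\[
h(\bar x,j)=\bigl\{\tuple{i,\,f[\bar xy,j]}\ :\ i\le j,\ y<g(i)\bigr\}.
\]
This set is read off from $g\res[0,j]$ and the table of values $f[\bar xy,j]$ for $y<g(j)$. So by (F2) it is $M$-finite and $h$ is a $\Sigma^0_1$-function. If $b$ exceeds all values of $f[\cdot,\cdot]$, then every $h(\bar x,j)$ is a subset of $[0,a)\times[0,b)$. So $h$ has bounded range by (F3).

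Let $\bar x\in X$ and $\bar x'\notin X$. Choose $y$ with $(\bar x,y)\in Y$, and $i\in I$ with $y<g(i)$. No $(\bar x',y')$ belongs to $Y$, so by \eqref{sep} there is a $j\ge i$ in $I$ such that $f[\bar xy,j]\ne f[\bar x'y',j]$ for all $y'<g(i)$. Then $\tuple{i,f[\bar xy,j]}$ belongs to $h(\bar x,j)$ but not to $h(\bar x',j)$. Hence $h$ is a fingerprint for~$X$.
\end{proof}

\begin{theorem}\label{core}
Let $(M,\X)\models\RCAs+\neg\ind\Sigma^0_1$ and $(M,\Y)\models\RCAs$, with $\X\subseteq\Y$. If $B\in\Y$ is arithmetically definable over $(M,\X)$, then $B\in\X$.
\end{theorem}

\begin{proof}
Since $B\in\Y$, each $B\res s$ is a string in $M$. The set $\{B\res s:s\in M\}$ is arithmetically definable over $(M,\X)$, so it has a fingerprint $f$ over $(M,\X)$. The function $(i,j)\mapsto f[B\res g(i),j]$ on $I\times I$ is bounded, and is $\Sigma^0_1$ over $(M,\Y)$. Lemma~\ref{code}(ii), applied in $(M,\Y)$, gives an $M$-finite function $p$ with
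\[
p(i,j)=f[B\res g(i),j]\qquad\text{for all }i,j\in I.
\]
We claim that for $x\in M$ and $v\in\{0,1\}$, we have $B(x)=v$ if and only if
\[
\exists i,j\in I\ \Bigl(x<g(i)\ \wedge\ \forall\sigma\in2^{g(i)}\ \bigl(f[\sigma,j]\ne p(i,j)\ \vee\ \sigma(x)=v\bigr)\Bigr).
\]
If this holds, taking $\sigma=B\res g(i)$ shows that $B(x)=v$. Conversely, let $B(x)=v$ and choose $i$ with $x<g(i)$. By \eqref{sep} there is a $j\in I$ such that $B\res g(i)$ is the only $\sigma\in2^{g(i)}$ with $f[\sigma,j]=p(i,j)$. These $i,j$ are as required.

The displayed condition is $\Sigma^0_1$ over $(M,\X)$ by (F1), with $p$ as a number parameter. So $B$ is $\Delta^0_1$ over $(M,\X)$, and $B\in\X$.
\end{proof}

The theorem of Chong and Wong follows, for $B$ and for every set $\Delta^0_{n+1}$ in $A\oplus B$.

\begin{theorem}\label{main}
Let $n\in\omega$ and $(M,A,B)\models\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma^0_{n+1}(A)$. If $B$ is arithmetically definable in $(M,A)$, then $\Delta^0_{n+1}(A\oplus B)=\Delta^0_{n+1}(A)$. In particular, $B$ is $\Delta^0_{n+1}(A)$.
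\end{theorem}

\begin{proof}
By (F4), the families $\X=\Delta^0_{n+1}(A)$ and $\Y=\Delta^0_{n+1}(A\oplus B)$ satisfy the hypotheses of Theorem~\ref{core}. Every member of $\Y$ is arithmetically definable from $A\in\X$, so $\Y=\X$.
\end{proof}

\begin{rmk}
The remark after \cite[Theorem~4.2]{CW} assumes only that $(M,A)\models\bd\Sigma^0_{n+1}+\exp+\neg\ind\Sigma^0_{n+1}$ and $(M,A^{(n)},B)\models\bd\Sigma^0_1$. In this case take $\Y=\Delta^0_1(A^{(n)}\oplus B)$ instead. Theorem~\ref{core} again shows that $B$ is $\Delta^0_{n+1}(A)$.
\end{rmk}

\section{Applications to definable solutions}\label{s:app}

In this section $\M=(M,\X)\models\RCA+\bd\Sigma^0_2$, and $A\in\X$ is such that $\ind\Sigma^0_2(A)$ fails. We consider sets $G\subseteq M$ with $(M,A,G)\models\bd\Sigma^0_2$. These include all members of $\X$, and all sets that can be adjoined to $\M$ preserving $\bd\Sigma^0_2$. Recall that $\bd\Sigma^0_2$ implies $\ind\Sigma^0_1$, and hence $\exp$. As usual, $X\le_T Y$ means that $X$ is $\Delta^0_1(Y)$.

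\begin{corollary}\label{low}
If $G$ is arithmetically definable in $(M,A)$ and $(M,A,G)\models\bd\Sigma^0_2$, then $G$ is low relative to $A$, that is, $(G\oplus A)'\equiv_T A'$. Moreover $G'\le_T A'$, and $G'\equiv_T A'$ whenever $A\le_T G$, for instance when $A=\emptyset$.
\end{corollary}

\begin{proof}
Both $(G\oplus A)'$ and $G'$ lie in $\Delta^0_2(A\oplus G)$, which equals $\Delta^0_2(A)=\Delta^0_1(A')$ by Theorem~\ref{main}. The reverse reductions hold because $A'$ is $\Sigma^0_1$ in every set that computes $A$.
\end{proof}

This contains \cite[Theorem~3.1]{CW}, where $G$ is $\Sigma^0_3(A)$. It also gives the lowness relative to $A$ of definable sets of minimal degree \cite[Corollary~5.2]{CW}, without using minimality. See Section~\ref{s:concl} on the role of the condition $A\le_T G$.

It remains to exhibit instances with no low solution. Such instances are known: see \cite[Proposition~2.4]{CSY} for $\RT$, \cite[Theorem~2.2]{CLWY} for $\TT$, and \cite[\S2.3]{CW} for $\COH$. We include short proofs for completeness. They use the diagonalization of \cite{JS} for $\COH$ and the lexicographic coloring of Hirschfeldt and Shore~\cite{HS} for $\RT$. For $\TT$ they use ideas of Jockusch~\cite{Jockusch} and of Corduan, Groszek and Mileti~\cite{CGM}.

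\begin{corollary}\label{nosol}
Each of $\COH$, $\RT$ and $\TT$ has a $\Delta^0_1(A)$-instance with no solution $G$ such that $G$ is arithmetically definable in $(M,A)$ and $(M,A,G)\models\bd\Sigma^0_2$. In particular, no solution in $\X$ is arithmetically definable in $(M,A)$.
\end{corollary}

\begin{proof}
List the $\Sigma^0_2(A)$-sets as $W_e=\{x:\exists y\,\pi(e,x,y)\}$, where $\pi$ is a fixed $\Pi^0_1(A)$ formula. For each instance below, suppose that $G$ is a solution with the two stated properties. By Theorem~\ref{main}, every $\Delta^0_2(A\oplus G)$-set is then some $W_e$.

\smallskip
\emph{The principle $\COH$.} Apply the Limit Lemma to the relation $\tuple{e,v}\in W_e$ to obtain $r(e,s)$, and let $R_e=\{s:r(e,s)=0\}$. Put $d(e)=1$ if $G\setminus R_e$ is bounded, and $d(e)=0$ if $G\cap R_e$ is bounded. Exactly one case holds for each $e$, so the graph of $d$ is $\Delta^0_2(A\oplus G)$ and equals some $W_e$. For this $e$ we have $r(e,s)=d(e)$ for all large $s$. If $d(e)=1$, then $R_e$ and $G\setminus R_e$ are bounded. If $d(e)=0$, then $M\setminus R_e$ and $G\cap R_e$ are bounded. Either way $G$ is bounded, a contradiction.

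\smallskip
\emph{The principle $\RT$.} With the same array, let $v_e(s)<2^{e+1}$ be the number with binary digits $R_0(s),\dots,R_e(s)$, most significant first. Color a pair $s<t$ according to whether $v_s(s)\le v_s(t)$. For $e\le s$ we have $v_e(x)=\lfloor v_s(x)/2^{s-e}\rfloor$, so homogeneity of $G$ makes $v_e$ weakly monotone on $G\setminus[0,e)$. By $\ind\Sigma^0_1(A\oplus G)$ it attains a maximum and a minimum there, so it is eventually constant on $G$. The same then holds for its last digit $R_e$. Thus $G$ is cohesive for the array, which we have just shown to be impossible.

\smallskip
\emph{The principle $\TT$.} Take $I,a,g$ from Lemma~\ref{cut} for the model $(M,\Delta^0_2(A))$. Given $i,j,k\in I$, let
\[
F_e=\{\sigma\in2^{g(j)}:\exists y<g(k)\ \pi(e,\sigma,y)\}\qquad(e<g(i)).
\]
Go through these $e$ in order. If $F_e$ has two strings not yet used, use the least two, and put only the first of them into a set $S_{ijk}$. This is a bounded recursion on an $M$-finite table. By (F2) and (F4), the map $(i,j,k)\mapsto S_{ijk}$ has $\Sigma^0_2(A)$ graph. Let $S^s_{ijk}$ be its approximation from the Limit Lemma, and give a string $\tau$ the color
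\[
\bigl\{(i,j,k)\in[0,a)^3:\tau\text{ extends a member of }S^{\len(\tau)}_{ijk}\bigr\}.
\]
This is a $\Delta^0_1(A)$ coloring with boundedly many colors.

The strings with an extension in $G$ form a $\Sigma^0_1(G)$-set, hence some $W_e$. Choose $i$ with $e<g(i)$. By $\ind\Sigma^0_1(G)$, each member of $G$ has $M$-finite antichains of every size above it in $G$, and so has arbitrarily long extensions in $G$. Hence for some $j\in I$ the set $W_e\cap2^{g(j)}$, which is $M$-finite by $\ind\Sigma^0_1(G)$, has at least $2g(i)$ elements. By $\bd\Sigma^0_2(A)$ it equals $F_e$ for some choice of $k\in I$. At most $2e\le2g(i)-2$ strings are used before the turn of $e$. So $W_e\cap2^{g(j)}$ contains one string in $S_{ijk}$ and one outside it. Sufficiently long extensions of these two strings in $G$ have different colors, a contradiction.
\end{proof}

This proves \cite[Corollary~5.1]{CW}.

\section{Concluding remarks and a question}\label{s:concl}

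In \cite[Corollary~5.2]{CW}, lowness relative to $A$ is written as $G'\equiv_T A'$. When $G$ does not compute $A$, this has to be read as $(G\oplus A)'\equiv_T A'$, as in Corollary~\ref{low}. The following example shows that the literal reading can fail.

By compactness, take a countable $N\succ\mathbb N$ with an increasing $N$-finite sequence $c$ of nonstandard length such that $c_0$ is nonstandard and $c_{k+1}>F(c_k)$ for all $k\in\omega$ and all parameter-free definable functions $F$. The cut $M=\sup_{k\in\omega}c_k$ is an elementary substructure of $N$. Let $G\subseteq M$ be given by an arithmetical definition of Spector's set of minimal degree, and let $C=\{c_k:k\in\omega\}$. Both $G'$ and $C$ are intersections of $N$-finite sets with the proper cut $M$, so $(M,G'\oplus C)\models\bd\Sigma^0_1$.

Belanger's jump inversion theorem (\cite{Belanger}; see \cite[\S1]{FKWY}) states that if $M$ is countable, $(M,G)\models\bd\Sigma^0_2$ and $(M,G'\oplus C)\models\bd\Sigma^0_1$, then there is a set $A=G\oplus H$ with $(M,A)\models\bd\Sigma^0_2$ and $C\in\Delta^0_2(A)$. In our case $\omega$ is then $\Sigma^0_2(A)$, so $\ind\Sigma^0_2(A)$ fails. The set $G$ is definable, has minimal degree, and belongs to $\Delta^0_1(A)$. Yet $A'\not\le_T G'$, since otherwise $A$ would be definable in $M$, which satisfies full induction.

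Finally, the proof of Lemma~\ref{finger} uses exponentiation at every quantifier, to bound the range of the new fingerprint. For $n\ge1$ the axiom $\exp$ follows from the other hypotheses of Theorem~\ref{main}.

\begin{question}
Does Theorem~\ref{main} hold for $n=0$ without $\exp$?
\end{question}

\end{document}
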